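\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\NN}{\mathbb N}
\newcommand{\Fl}{\operatorname{Fl}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\diam}{\operatorname{diam}}

\title{Fluctuation bounds for resolvents and Halpern iterations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In every uniformly smooth Banach space we bound explicitly the number of $\eps$-fluctuations of the resolvent path of an accretive operator. This removes uniform convexity from the quantitative form of Reich's theorem due to Kohlenbach and Sipo\c s, and answers their question whether a primitive recursive rate of metastability exists. It also makes K\"ornlein's rate of metastability for Halpern's iteration unconditional. We then determine exactly which nonincreasing parameter sequences give uniform fluctuation bounds for Halpern's iteration. In Hilbert space, for the parameters $1/(n+1)$, we prove a $2$-variation inequality. It gives the optimal fluctuation bound $O(\eps^{-2})$ and extends an inequality of Jones, Ostrovskii and Rosenblatt to nonlinear maps.
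\end{abstract}

\section{Introduction}

Let $C$ be a closed convex subset of a real Banach space $X$, let $T:C\to C$ be nonexpansive, and let $u,x_0\in C$. Halpern's iteration with parameters $\alpha_n\in[0,1]$ is
\begin{equation}\label{H}
x_{n+1}=\alpha_nu+(1-\alpha_n)Tx_n .
\end{equation}
The resolvent path $(z_\lambda)_{\lambda>0}$ is defined by $z_\lambda+\lambda(z_\lambda-Tz_\lambda)=u$. Suppose that $X$ is uniformly smooth and $T$ has a fixed point. Then $z_\lambda$ converges as $\lambda\to\infty$, by Reich's theorem \cite{Re}. The sequence $(x_n)$ converges if $\alpha_n\to0$, $\sum\alpha_n=\infty$, and either $\sum|\alpha_n-\alpha_{n-1}|<\infty$ (Wittmann's condition \cite{Wi,ST}) or $|\alpha_n-\alpha_{n-1}|=o(\alpha_n)$ (Xu's condition \cite{Xu}).

There is no uniform rate of convergence, and two substitutes are in use. Given $g:\NN\to\NN$, call $n$ \emph{$(\eps,g)$-stable} for a sequence $(w_i)$ if $\|w_i-w_j\|\le\eps$ for all $i,j\in[n,n+g(n)]$. A \emph{rate of metastability} is an upper bound for some such $n$. For a family $w=(w_s)$ indexed by real numbers, the \emph{number of $\eps$-fluctuations} $\Fl_\eps(w)$ is the supremum of the $k$ for which there are
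\[
s_1<s_1'\le s_2<s_2'\le\dots\le s_k<s_k'\quad\text{with}\quad\|w_{s_i}-w_{s_i'}\|\ge\eps\ \text{ for all }i .
\]
If a sequence has $\Fl_\eps(w)\le k$, then iterating $n\mapsto n+g(n)$ at most $k$ times reaches a stable index. An effective fluctuation bound is in general strictly more information than a rate of metastability \cite{KSa}.

\subsection*{The best previous results}

\emph{Banach spaces.} K\"ornlein \cite{Ko} gave a rate of metastability for \eqref{H} in uniformly smooth spaces under Xu's condition. Kohlenbach and Leu\c stean \cite{KL} did so under Wittmann's condition. Both results \emph{assume} a rate of metastability for $(z_\lambda)$, and \cite{Ko} records finding one as an open problem.

Kohlenbach and Sipo\c s \cite{KSi} found such a rate when $X$ is also \emph{uniformly convex}, and Sipo\c s \cite{Si} extended it to accretive operators. Their rate uses recursion on functions and lies in the fragment $T_1$ of G\"odel's system $T$. The introduction of \cite{KSi} asks whether an ordinary primitive recursive rate is possible.

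\emph{Hilbert spaces.} Here the resolvent path has $O(\eps^{-2})$ fluctuations, as is implicit in Kohlenbach's paper \cite{K11}, which also gave the first rate of metastability for \eqref{H}. The rates for \eqref{H} in \cite{Ko,KL}, and the recent one of Dumitru and Leu\c stean \cite{DL}, iterate an enlarged version of $g$ on the order of $\eps^{-4}$ times. For \emph{linear} $T$ and $\alpha_n=1/(n+1)$, the $x_n$ are the ergodic averages of $u$. In that case Jones, Ostrovskii and Rosenblatt \cite{JOR} proved
\[
\sum_i\|x_{n_{i+1}}-x_{n_i}\|^2\le625\|u\|^2\qquad(1\le n_1<n_2<\cdots).
\]
Avigad and Rute \cite{AR} treat linear operators on uniformly convex spaces. I know of no earlier fluctuation bound for \eqref{H} with general nonlinear $T$, even in Hilbert space.

\subsection*{New results}

Except in Theorem \ref{thm:hilbert}, we normalize so that
\[
\diam C\le1 .
\]
This covers the setting of \cite{Ko}, where $p$ is a fixed point and $2\max\{\|u-p\|,\|x_0-p\|\}\le M$. Indeed, restrict $T$ to $C\cap\overline B(p,M/2)$, rescale, and replace $\eps$ by $\eps/M$.

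As in \cite{KSi}, uniform smoothness is given by a function $\tau:(0,1]\to(0,1]$ such that
\begin{equation}\label{S}
\|x+h\|+\|x-h\|\le2+\eps\|h\|\qquad(\|x\|=1,\ \|h\|\le\tau(\eps)).
\end{equation}
By convexity in $x$, this also holds for $\|x\|\le1$. If one starts from the modulus of continuity $\omega$ of the duality map used in \cite{Ko}, the subdifferential inequality shows that $\tau(\eps)=\min\{1,\omega(2,\eps)/3\}$ works. Define the constants
\[
\gamma=\frac{\tau(1/2)}{18},\qquad
\ell=\Big\lfloor\frac8{\gamma\,\tau(\gamma/4)}\Big\rfloor+1,\qquad
m=1+\lceil2/\gamma\rceil\,2^\ell ,
\]
and for $0<\eps\le1$ put
\[
N(\eps)=\Big\lceil\frac{384}{\gamma t\eps^3}\Big\rceil\,(3m)^{\lceil72/(\gamma t\eps)\rceil},\qquad t=\tau(\eps/16).
\]
Thus $N(\eps)\le\exp\big(c/(\eps\,\tau(\eps/16))\big)$, with $c$ depending only on $\tau$. In $L^p$, $1<p<\infty$, this is $\exp(c_p\eps^{-q})$ with $q=\max\{2,p/(p-1)\}$.

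An operator $A\subseteq X\times X$ is \emph{accretive} if $\|x-x'\|\le\|x-x'+\lambda(a-a')\|$ for all $a\in Ax$, $a'\in Ax'$ and $\lambda>0$.

\begin{theorem}\label{thm:res}
Let $X$ satisfy \eqref{S}, and let $C\subseteq X$ be convex with $\diam C\le1$. Let $A$ be accretive, and suppose that each $R_\lambda=(I+\lambda A)^{-1}$, $\lambda>0$, is defined on $C$ and maps $C$ into $C$. For $u\in C$ put $z_\lambda=R_\lambda u$. Then
\[
\Fl_\eps\big((z_\lambda)_{\lambda>0}\big)<N(\eps)\qquad(0<\eps\le1).
\]
\end{theorem}

This is the setting of \cite{Si} without uniform convexity. It includes $A=I-T$ for nonexpansive or continuous pseudocontractive self-maps $T$ of a closed $C$.

\begin{corollary}\label{cor}
In Theorem \ref{thm:res}, let $\mu_n>0$ and $g:\NN\to\NN$. If $(\mu_n)$ is nondecreasing, put $G(n)=n+g(n)$. Alternatively, if $\chi,\beta:\NN\to\NN$ satisfy $\mu_n\ge k$ for $n\ge\chi(k)$ and $\mu_n\le\beta(n)$ for all $n$, put $G(n)=\chi(\max_{i\le n+g(n)}\beta(i))$. Then one of the iterates $G^{(k)}(0)$, $0\le k<N(\eps)$, is $(\eps,g)$-stable for $(z_{\mu_n})$.
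\end{corollary}

\begin{proof}
Every $\mu_i$ with $i\ge G(n)$ is at least as large as every $\mu_j$ with $j\le n+g(n)$. So if none of these iterates were stable, $(z_\lambda)$ would have $N(\eps)$ fluctuations.
\end{proof}

For rational $\eps$ and rational-valued $\tau$, this rate is primitive recursive in $g$ and the moduli. This answers the question in \cite{KSi}.

The next result is K\"ornlein's main theorem with its hypothesis on the resolvent removed. Suppose $\sum\alpha_n=\infty$, and fix integers $\Theta(a,\sigma)\ge a$ with $\prod_{a\le i<\Theta(a,\sigma)}(1-\alpha_i)\le\sigma$.

\begin{theorem}\label{thm:meta}
Let $X$ satisfy \eqref{S}, and suppose $\|x_n-Tx_n\|\le\sigma$ whenever $\sigma>0$ and $n\ge\psi(\sigma)$. Given $0<\eps\le1$ and $g:\NN\to\NN$, put $\sigma=\eps/6$, $\delta=\sigma\tau(\sigma/8)/2$, and
\[
\lambda_0=1,\qquad n_k=\Theta\Big(\psi\Big(\frac{\sigma}{4\lambda_k}\Big),\sigma\Big),\qquad
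\lambda_{k+1}=\lambda_k+\frac{n_k+g(n_k)+1}{\sigma}.
\]
Then $n_k$ is $(\eps,g)$-stable for $(x_n)$ for some $k<N(\delta)$.

One may take $\psi(4\sigma)=\Theta(a(\sigma)+1,\sigma)$ if, for every $\sigma>0$,
\begin{equation}\label{P}
\alpha_n\le\sigma\ \text{ for }n\ge a(\sigma),\qquad
\sum_{n>a(\sigma)}\big(|\alpha_n-\alpha_{n-1}|-\sigma\alpha_n\big)^+\le\sigma .
\end{equation}
\end{theorem}

When $\alpha_n\to0$, both Xu's and Wittmann's conditions give \eqref{P}. For the usual parameters we obtain a fluctuation bound as well.

\begin{theorem}\label{thm:fl}
Let $(\alpha_n)\subseteq(0,1]$ be nonincreasing, and put $b_n=1/\alpha_n$.
\begin{enumerate}
\item[(a)] Suppose $\Gamma\ge2$, $b_0\le\Gamma$, and $b_{n+\lceil b_n\rceil}\le\Gamma b_n$ for all $n$. Put $L=\Gamma\ln\Gamma$. If $X$ satisfies \eqref{S}, then for $0<\eps\le1$,
\[
\Fl_\eps\big((x_n)\big)\le\frac{12\Gamma^2}{\eps}\Big(\frac{40}{\eps}\Big)^{2L}N\Big(\frac{\eps^2}{1200L}\Big).
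\]
\item[(b)] If $\sup_n b_{n+\lceil b_n\rceil}/b_n=\infty$, there is no uniform fluctuation bound, even for rotations of a Euclidean disc.
\end{enumerate}
\end{theorem}

For $\alpha_n=(n+1)^{-\theta}$ with $0<\theta\le1$, part (a) applies with $\Gamma=2$. The sequence $\alpha_n=1/((n+3)\ln(n+3))$ satisfies both Xu's and Wittmann's conditions, but falls under (b).

\begin{theorem}\label{thm:hilbert}
Let $C$ be any closed convex subset of a Hilbert space, let $T:C\to C$ be nonexpansive with a fixed point $p$, and let $\alpha_n=1/(n+1)$. Then for all $1\le n_1<n_2<\cdots$,
\[
\sum_i\|x_{n_{i+1}}-x_{n_i}\|^2\le115^2\,\|u-p\|^2 .
\]
Hence $\Fl_\eps((x_n)_{n\ge1})\le115^2\|u-p\|^2/\eps^2$. The exponent $2$ is optimal.
\end{theorem}

For these parameters, then, $O(\eps^{-2})$ iterations of $n\mapsto n+g(n)$ itself give a rate of metastability. I do not claim that the exponential bounds in Theorems \ref{thm:res} and \ref{thm:fl}(a) are optimal. I leave open whether they can be made polynomial in $L^p$.

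\section{Two lemmas on smooth norms}

Assume \eqref{S}. For $x\ne0$ let $f_x$ be the unique functional of norm one with $f_x(x)=\|x\|$, and put $f_0=0$. The first lemma is standard.

\begin{lemma}\label{lem:cont}
If $x\ne0$ and $\|x-x'\|\le\tau(\eps)\|x\|/2$, then $\|f_x-f_{x'}\|\le2\eps$.
\end{lemma}

\begin{proof}
Assume $\|x\|=1$ and put $t=\tau(\eps)$. For $\|h\|\le t$, \eqref{S} and $\|x-h\|\ge1-f_x(h)$ give
\[
1+f_x(h)\le\|x+h\|\le1+f_x(h)+\eps t .
\]
Hence, for $\|v\|=t/2$, we have $f_{x'}(v)\le\|x'+v\|-\|x'\|\le f_x(v)+\eps t$.
\end{proof}

The second lemma takes the place of uniform convexity. Its proof combines a tree argument in the style of James \cite{Ja} with a normal structure estimate of the kind found in \cite{Pr}.

\begin{lemma}\label{lem:split}
Let $v_1,\dots,v_m\in X$ have mutual distances at most $D$. Then there are $1\le j<m$, a point $c\in\conv\{v_1,\dots,v_j\}$, and probability weights $(p_k)_{j<k\le m}$ such that
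\[
\Big\|c-\sum_{k>j}p_kv_k\Big\|+\sum_{k>j}p_k\|c-v_k\|\le(1-\gamma)D .
\]
\end{lemma}

\begin{proof}
We may assume $D=1$ and $v_1=0$.

\emph{Step 1: for some $j$, the sets $\conv\{v_i:i\le j\}$ and $\conv\{v_k:k>j\}$ are at distance at most $\gamma$.}
Put $t_1=\tau(\gamma/4)$. Let $\phi,\phi'\in X^*$ have norms at most $R\le1$. For unit vectors $x,y$,
\[
(\phi+\phi')(x)+t_1(\phi-\phi')(y)=\phi(x+t_1y)+\phi'(x-t_1y)\le2R+\gamma t_1/4 .
\]
Therefore
\begin{equation}\label{dual}
\|\phi-\phi'\|\ge\gamma/2\quad\Longrightarrow\quad\|(\phi+\phi')/2\|\le R-\gamma t_1/8 .
\end{equation}
Suppose the claim fails. By separation, for each $j<m$ there is a functional $\phi_j$ of norm one with $\phi_j(v_k)\ge a_j+\gamma$ for $k>j$, where $a_j=\max_{i\le j}\phi_j(v_i)\in[0,1]$. By the choice of $m$, there are $2^\ell$ indices $j$ whose $a_j$ lie in one interval $[a,a+\gamma/2]$.

Let $P,Q$ be nonempty sets of these indices with $\max P<\min Q$. At the point $v_{\min Q}$, each $\phi_j$ with $j\in P$ is at least $a+\gamma$, and each $\phi_j$ with $j\in Q$ is at most $a+\gamma/2$. So the averages of the $\phi_j$ over $P$ and over $Q$ differ in norm by at least $\gamma/2$. List the $2^\ell$ indices in increasing order and apply \eqref{dual} inductively to dyadic blocks of the list. The average over the whole list then has norm at most $1-\ell\gamma t_1/8<0$, a contradiction.

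\emph{Step 2.} Choose $c\in\conv\{v_i:i\le j\}$ and a convex combination $c'=\sum_{k>j}p_kv_k$ with $\|c-c'\|\le\gamma$. Let $V,V'$ be independent random vectors with law $\sum p_k\delta_{v_k}$. Put $h=V-c'$, $h'=V'-c'$ and $t_0=\tau(1/2)$. Since $\|h-h'\|\le1$ and $\|h\|\le1$, \eqref{S} gives
\[
f_h(h-h'+t_0h)-f_{h'}(h-h'-t_0h)\le2+t_0/2 .
\]
The vectors $h,h'$ are independent with mean zero, so $\mathbb E f_h(h')=\mathbb E f_{h'}(h)=0$. Taking expectations gives $(2+t_0)\mathbb E\|h\|\le2+t_0/2$. Hence $\mathbb E\|h\|\le1-t_0/6=1-3\gamma$. The quantity in the lemma is at most $2\|c-c'\|+\mathbb E\|h\|\le1-\gamma$.
\end{proof}

\section{The resolvent path: proof of Theorem \ref{thm:res}}

Let $y,v\in C$ and $w=R_\mu v$. Since $(y-R_\lambda y)/\lambda\in AR_\lambda y$ and $(v-w)/\mu\in Aw$, accretivity gives
\[
\|R_\lambda y-w\|\le\|y-w-(\lambda/\mu)(v-w)\| .
\]
In particular $R_\lambda$ is nonexpansive, and
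\begin{align}
\|R_\lambda y-w\|&\le\|y-w\|+\lambda/\mu &&(w\in R_\mu C),\label{R1}\\
\|z_\lambda-z_\mu\|&\le1-\lambda/\mu\le\ln(\mu/\lambda)&&(\lambda\le\mu).\label{R2}
\end{align}
Differentiating the definition of accretivity at $\lambda=0$ gives
\begin{equation}\label{acc}
f_{x-x'}(a-a')\ge0\qquad(a\in Ax,\ a'\in Ax'),
\end{equation}
and therefore
\begin{equation}\label{R3}
f_{z_\lambda-w}(u-z_\lambda)\ge-\lambda/\mu\qquad(w\in R_\mu C).
\end{equation}

Fix $0<\eps\le1$ and put
\[
t=\tau(\eps/16),\qquad\eta=\gamma t\eps^2/384,\qquad q=\lceil72/(\gamma t\eps)\rceil .
\]
Suppose that the path has $N(\eps)=\lceil1/(\eps\eta)\rceil(3m)^q$ fluctuations of size at least $\eps$. By \eqref{R2}, each one multiplies the parameter by at least $e^\eps$. Divide them into consecutive groups of $\lceil1/(\eps\eta)\rceil$. This gives parameters $\lambda_0<\dots<\lambda_{(3m)^q}$ such that, for every $i$,
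\begin{equation}\label{grid}
\lambda_i\le\eta\lambda_{i+1},\qquad\diam\{z_\lambda:\lambda_i\le\lambda\le\lambda_{i+1}\}\ge\eps .
\end{equation}
Call an interval of indices $[a,b]$ \emph{$r$-controlled} if there is $y\in C$ with
\[
\|z_\lambda-y\|\le r\quad\text{and}\quad\|R_\lambda y-y\|\le tr/4\qquad\text{for all }\lambda\in[\lambda_a,\lambda_b].
\]
Its length is $b-a$.

We shall reduce $r$ at the cost of a constant factor in length. First we replace $y$ by a point that the resolvents move less, in the spirit of Casini and Maluta \cite{CM}. That gain pays for a small step towards $u$, which is the perturbation used in proofs of Reich's theorem.

\begin{lemma}\label{lem:step}
Let $\eps/2\le r\le1$, let $n\ge1$ be an integer, and define $r'$ by $1/r'=1/r+\gamma t/36$. Every $r$-controlled interval of length $3mn$ contains an $r'$-controlled interval of length $n$.
\end{lemma}

\begin{proof}
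Let $y$ witness that $[a,a+3mn]$ is $r$-controlled. Put $d=tr/4$ and $s=\gamma d/3$. Then
\[
r'=\frac r{1+s/3},\qquad\eta\le\frac{sr}8,\qquad\eta+s\le d\le1 .
\]
For $1\le k\le m$ put $i_k=a+3nk$ and $v_k=R_{\lambda_{i_k}}y$. For $k<k'$, \eqref{R1} gives
\[
\|v_k-v_{k'}\|\le\|y-v_{k'}\|+\eta\le d+\eta .
\]
Take $j$, $c$ and $(p_k)$ from Lemma \ref{lem:split} with $D=d+\eta$. We show that
\[
y'=\frac{c+su}{1+s}\in C
\]
witnesses that $[i_j+1,i_j+1+n]$ is $r'$-controlled. Let $\lambda$ lie in the corresponding parameter range, and put $z=z_\lambda$. Since $i_j+1+n\le i_{j+1}-1$, we have
\[
\lambda_{i_k}/\lambda\le\eta\quad(k\le j),\qquad\lambda/\lambda_{i_k}\le\eta\quad(k>j).
\]

\emph{The displacement of $y'$.} For $k>j$, \eqref{R1} gives $\|R_\lambda c-v_k\|\le\|c-v_k\|+\eta$. Hence
\[
\|R_\lambda c-c\|\le\sum_{k>j}p_k\|R_\lambda c-v_k\|+\Big\|\sum_{k>j}p_kv_k-c\Big\|
\le(1-\gamma)(d+\eta)+\eta\le d-3s+2\eta .
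\]
Since $\|y'-c\|\le s$ and $R_\lambda$ is nonexpansive,
\[
\|R_\lambda y'-y'\|\le d-s+2\eta\le d-\frac{3s}4\le\frac d{1+s/3}=\frac{tr'}4 .
\]

\emph{The distance from $y'$ to $z$.} For $k\le j$, \eqref{R1} with $w=z$ gives $\|v_k-z\|\le\|y-z\|+\eta$. Thus $\|z-c\|\le r+\eta$. Put
\[
x=(1+s)(z-y')=z-c-s(u-z).
\]
We claim that $\|x\|\le r(1+s/2)$, and we may assume $\|x\|>r$. For $w=v_{j+1}$,
\[
\|x-(z-w)\|\le\|w-c\|+s\le d+\eta+s\le2d\le t\|x\|/2 .
\]
By Lemma \ref{lem:cont}, $\|f_x-f_{z-w}\|\le\eps/8\le r/4$. So \eqref{R3} gives $f_x(u-z)\ge-\eta-r/4$, and
\[
\|x\|=f_x(z-c)-sf_x(u-z)\le r+2\eta+sr/4\le r(1+s/2).
\]
This proves the claim. As $(1+s/2)(1+s/3)\le1+s$, it follows that $\|z-y'\|\le r'$.
\end{proof}

The whole interval $[0,(3m)^q]$ is $1$-controlled: take $y=z_\mu$ with $\mu$ large, so that $\|R_\lambda y-y\|\le\lambda/\mu\le t/4$ by \eqref{R1}. Apply Lemma \ref{lem:step} as long as $r\ge\eps/2$. Each application increases $1/r$ by $\gamma t/36$, so $r<\eps/2$ after at most $q$ applications. The remaining interval has length at least $1$, and on it the path has diameter at most $2r<\eps$. This contradicts \eqref{grid}. \qed

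\section{Metastability: proof of Theorem \ref{thm:meta}}

The passage from the resolvent to the iteration follows the ideas of \cite{Xu,KL,Ko}.

By Theorem \ref{thm:res} for $A=I-T$, there is $k<N(\delta)$ such that $z=z_{\lambda_k}$ and $w=z_{\lambda_{k+1}}$ satisfy $\|z-w\|<\delta$. Put $e_n=\|x_n-w\|$, and let $n\ge\psi(\sigma/(4\lambda_k))$. We claim that
\begin{equation}\label{rec}
(e_{n+1}-\sigma)^+\le(1-\alpha_n)(e_n-\sigma)^++1/\lambda_{k+1}.
\end{equation}
We may assume $e_{n+1}>\sigma$. Write $x=x_{n+1}$. Lemma \ref{lem:cont} gives $\|f_{x-w}-f_{x-z}\|\le\sigma/4$, and \eqref{acc} gives
\[
f_{x-z}(u-z)\le\lambda_k\|x-Tx\|\le\sigma/4 .
\]
Hence $f_{x-w}(u-w)\le\sigma/2+\delta\le\sigma$. Also $\|Tx_n-w\|\le e_n+\|Tw-w\|\le e_n+1/\lambda_{k+1}$. Applying $f_{x-w}$ to $x-w=\alpha_n(u-w)+(1-\alpha_n)(Tx_n-w)$ yields
\[
e_{n+1}\le\alpha_n\sigma+(1-\alpha_n)e_n+1/\lambda_{k+1},
\]
which proves \eqref{rec}.

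Iterating \eqref{rec} and using the definition of $n_k$, we get $e_n\le2\sigma+n/\lambda_{k+1}\le3\sigma=\eps/2$ for $n\in[n_k,n_k+g(n_k)]$. So $n_k$ is stable.

For the last assertion put $D_n=\|x_{n+1}-x_n\|$. Subtracting consecutive instances of \eqref{H} gives
\begin{equation}\label{D}
D_n\le(1-\alpha_n)D_{n-1}+|\alpha_n-\alpha_{n-1}| .
\end{equation}
So, for any $\sigma>0$,
\[
(D_n-\sigma)^+\le(1-\alpha_n)(D_{n-1}-\sigma)^++\big(|\alpha_n-\alpha_{n-1}|-\sigma\alpha_n\big)^+ .
\]
Under \eqref{P} this gives $D_n\le3\sigma$ for $n\ge\Theta(a(\sigma)+1,\sigma)$. For such $n$ we have $\|x_n-Tx_n\|\le D_n+\alpha_n\le4\sigma$. \qed

\section{Fluctuations of the iteration: proof of Theorem \ref{thm:fl}}

\subsection*{Part (a)}

For $b\ge1$ let $\zeta(b)$ be the fixed point of $x\mapsto u/b+(1-1/b)Tx$. Thus $\zeta(1)=u$, and $\zeta(b)=z_{b-1}$ for $b>1$. Put
\[
\sigma=\eps/20,\qquad K=(2/\sigma)^L,\qquad\delta=\sigma^2/(3L).
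\]
Theorem \ref{thm:res} gives $\Fl_\delta(\zeta)\le N(\delta)$. This is the only use of smoothness in the proof.

The hypothesis implies $b_{n+1}\le\Gamma b_n$ and
\begin{equation}\label{decay}
\prod_{l\le i<n}(1-\alpha_i)\le2(b_l/b_n)^{1/L}\qquad(l\le n).
\end{equation}
To see \eqref{decay}, put $l_0=l$ and $l_{j+1}=l_j+\lceil b_{l_j}\rceil$. The sum of the $\alpha_i$ over each $[l_j,l_{j+1})$ is at least $1/\Gamma$. If $l_j\le n<l_{j+1}$, the product is therefore at most $e^{-j/\Gamma}$. On the other hand $b_n\le\Gamma^{j+1}b_l$, so $(b_l/b_n)^{1/L}\ge e^{-(j+1)/\Gamma}$. Finally, $e^{1/\Gamma}\le2$.

Consider the nonempty blocks $B_k=\{n:2^k\le b_n<2^{k+1}\}$, $k\ge0$. They are intervals of integers. Call $B_k$ \emph{early} if $2^k<\Gamma K$, and \emph{late} otherwise. For a late block let $l=l(k)$ be the last index with $b_l\le2^k/K$; it exists because $b_0\le\Gamma$. Then
\begin{equation}\label{restart}
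b_l>\frac{2^k}{\Gamma K},\qquad\prod_{l\le i<n}(1-\alpha_i)\le\sigma\quad(n\in B_k).
\end{equation}

\emph{Step 1: within each block, $(x_n)$ has at most $H=4\Gamma K/\eps$ fluctuations of size $\ge\eps$.}
Let $(y_n)_{n\ge l}$ be any orbit of the recursion \eqref{H} in $C$. Summing \eqref{D} for this orbit, and using that $(\alpha_n)$ is nonincreasing, gives
\[
\sum_{n>l}\alpha_n\|y_n-y_{n-1}\|\le\|y_{l+1}-y_l\|+\alpha_l .
\]
For an early block take $y=x$ and $l=0$. The length of $(x_n)_{n\in B_k}$ is then at most $2^{k+2}\le4\Gamma K$.

For a late block take $l=l(k)$ and $y_l=\zeta(b_l)$, so that $y_{l+1}=y_l$. The length of $(y_n)_{n\in B_k}$ is at most $2^{k+1}/b_l\le2\Gamma K$. By \eqref{restart}, $\|x_n-y_n\|\le\sigma$ on $B_k$. So each $\eps$-fluctuation of $x$ in $B_k$ is an $\eps/2$-fluctuation of $y$. In both cases the claim follows.

\medskip
Call a late block $B_k$ \emph{good} if $\zeta$ has no $\delta$-fluctuation in $U_k=[2^k/(\Gamma K),2^{k+1}]$.

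\emph{Step 2: if $n$ lies in a good block $B_k$, then $\|x_n-\zeta(b_n)\|\le5\sigma$.}
We freeze the parameter on geometric ranges, a device familiar from Tauberian arguments such as \cite{Zi}. Let $l=l(k)$. For $l\le i\le n$, let $\beta_i$ be the largest number of the form $b_le^{j\sigma}$, $j\in\NN$, that does not exceed $b_i$. Then $\beta_i\in U_k$ and $0\le1/\beta_i-\alpha_i\le2\sigma\alpha_i$. Hence $e_i=\|x_i-\zeta(\beta_i)\|$ satisfies
\[
e_{i+1}\le(1-\alpha_i)e_i+2\sigma\alpha_i+\delta\,\mathbf 1_{\{\beta_{i+1}\ne\beta_i\}}\qquad(l\le i<n).
\]
By \eqref{restart},
\[
e_n\le3\sigma+\delta\sum_{\substack{l<i\le n\\ \beta_i\ne\beta_{i-1}}}\ \prod_{i\le h<n}(1-\alpha_h).
\]
The $\beta_i$ occurring in this sum are distinct numbers of the form $\beta_ne^{-j\sigma}$ with $j\ge0$, and then $b_i/b_n\le e^{(1-j)\sigma}$. Bound the terms with $j\le1$ by $1$ and the others by \eqref{decay}. The sum is at most
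\[
2+\frac{2}{e^{\sigma/L}-1}\le\frac{3L}\sigma .
\]
So $e_n\le4\sigma$. Since $\|\zeta(\beta_n)-\zeta(b_n)\|\le\delta\le\sigma$, the claim follows.

\medskip
\emph{Step 3: counting.}
Put $P=\lceil\log_2(\Gamma K)\rceil+1\le\Gamma K$. There are at most $P$ early blocks. The intervals $U_k$ with $k$ in one residue class modulo $P$ have disjoint interiors. So at most $PN(\delta)$ late blocks are not good.

Take any chain of $\eps$-fluctuations of $(x_n)$. By Step 2, those with both endpoints in good blocks give a chain of $\eps/2$-fluctuations of $\zeta$, so there are at most $N(\delta)$ of them. By Step 1, each remaining block contains an endpoint of at most $H+2$ members of the chain. The total is at most
\[
N(\delta)+P\big(N(\delta)+1\big)(H+2)\le3PH\,N(\delta)\le\frac{12(\Gamma K)^2}{\eps}N(\delta).
\]
This is the stated bound. \qed

\subsection*{Part (b)}

Let $C$ be the closed unit disc in $\mathbb C$; its diameter is immaterial, by scaling. Let $u=x_0=1$. Fix $l$ and put
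\[
l'=l+\lceil b_l\rceil,\qquad h=26\lceil b_l\rceil,\qquad\theta=\pi/h,\qquad Tx=e^{i\theta}x .
\]
We have $|x_{n+1}-1|\le(1-\alpha_n)(|x_n-1|+\theta)$. Since $\alpha_n\ge1/b_l$ for $n\le l$, induction gives $|x_l-1|\le\theta b_l$. Hence $|x_{l'}-1|\le2\theta\lceil b_l\rceil<1/4$.

For $n\ge l'$ we have $|x_{n+1}-e^{i\theta}x_n|\le2/b_{l'}$. Therefore
\[
|x_{l'+jh}-(-1)^j|\le\tfrac12\qquad\big(0\le j\le b_{l'}/(8h)\big).
\]
So $\Fl_1((x_n))\ge\lfloor b_{l'}/(208\lceil b_l\rceil)\rfloor$, which by hypothesis is unbounded in $l$. \qed

\section{Hilbert space: proof of Theorem \ref{thm:hilbert}}

Translate so that $u=0$, and put $d=\|p\|$. Then $x_1=0$, $x_{n+1}=\frac n{n+1}Tx_n$ and $z_n=\frac n{n+1}Tz_n$. Put $z_0=0$.

\subsection*{The resolvent path}

For $1\le a<b$, monotonicity of $I-T$ gives $\langle bz_a-az_b,z_a-z_b\rangle\le0$. Equivalently,
\begin{equation}\label{path}
\|z_a-z_b\|^2\le\frac{b-a}{b+a}\big(\|z_b\|^2-\|z_a\|^2\big).
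\end{equation}
This classical inequality also holds for $a=0$. Similarly $\langle z_b,z_b-p\rangle\le0$, so $\|z_b\|\le d$. Put
\[
E(a,b)=\big(\|z_b\|^2-\|z_a\|^2\big)^{1/2}\qquad(a\le b).
\]
Then $E^2$ is additive over adjacent intervals, its total mass is at most $d^2$, and $\|z_a-z_b\|\le E(a,b)$.

\subsection*{Restarted orbits}

In place of a spectral decomposition we use orbits restarted on the path. For an integer $s\ge0$ define
\[
y^s_s=z_s,\qquad y^s_{n+1}=\frac n{n+1}Ty^s_n\quad(n\ge s).
\]
Note that $y^s_{s+1}=z_s$, and that $y^0_n=x_n$ for $n\ge1$.

\begin{lemma}
For $0\le s\le s'\le n$ with $n\ge1$,
\begin{align}
\|y^s_n-z_n\|&\le E(s,n),\label{E1}\\
\|y^s_n-y^{s'}_n\|&\le\frac{s'}nE(s,s'),\label{E2}\\
n\|y^s_{n+1}-y^s_n\|&\le6E(s,2n).\label{E3}
\end{align}
\end{lemma}

\begin{proof}
Write $y=y^s$. For $i\ge s$ we have
\[
(i+1)\|y_{i+1}-z_{i+1}\|\le i\|y_i-z_i\|+(i+1)\|z_{i+1}-z_i\| .
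\]
By \eqref{path} and the Cauchy--Schwarz inequality,
\[
n\|y_n-z_n\|\le\sum_{s\le i<n}\frac{i+1}{\sqrt{2i+1}}E(i,i+1)\le nE(s,n).
\]
This is \eqref{E1}. The steps from time $s'$ to time $n$ contract distances by the factor $s'/n$, so \eqref{E2} follows.

For \eqref{E3} we use twice the identity
\begin{equation}\label{id}
\|a\xi-b\xi'\|^2=ab\|\xi-\xi'\|^2+(a-b)\big(a\|\xi\|^2-b\|\xi'\|^2\big).
\end{equation}
Put
\[
W_n=n(n+1)\|y_{n+1}-y_n\|^2-(1+1/n)\|y_{n+1}\|^2 .
\]
This is a form of the potential used to prove residual bounds for Halpern's iteration \cite{Di,Li}. For $n>\max\{s,1\}$, nonexpansiveness gives
\[
\Big\|\frac{n+1}ny_{n+1}-\frac n{n-1}y_n\Big\|^2\le\|y_n-y_{n-1}\|^2 .
\]
Expanding by \eqref{id} and multiplying by $n(n-1)$ yields $W_n\le W_{n-1}$. If $s\ge1$, then $W_s=-(1+1/s)\|z_s\|^2$. If $s=0$, then $W_1=0$. In both cases $W_n\le-(1+1/n)\|z_s\|^2$ for $n\ge\max\{s,1\}$. With $v=n\|y_{n+1}-y_n\|$, this says
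\begin{equation}\label{v1}
v^2\le\|y_{n+1}\|^2-\|z_s\|^2 .
\end{equation}

Next let $a=1+1/n$ and $b=1+1/(2n)$, so that $ay_{n+1}=Ty_n$ and $bz_{2n}=Tz_{2n}$. Nonexpansiveness, \eqref{id} and $1\le b\le a$ give
\[
\frac a{2n}\big(\|y_{n+1}\|^2-\|z_{2n}\|^2\big)\le\|y_n-z_{2n}\|^2-\|y_{n+1}-z_{2n}\|^2\le\frac{2v}n\|y_n-z_{2n}\| .
\]
Write $E=E(s,2n)$. By \eqref{E1}, $\|y_n-z_{2n}\|\le E(s,n)+E(n,2n)\le\sqrt2E$. Hence $\|y_{n+1}\|^2-\|z_{2n}\|^2\le4\sqrt2\,vE$. With \eqref{v1} we get $v^2\le E^2+4\sqrt2\,vE$, so $v\le(3+2\sqrt2)E\le6E$.
\end{proof}

\subsection*{Summing over scales}

For a sequence $w$, an index set $I$ and $r\in\{1,2\}$, let $V_r(w;I)$ be the supremum of $(\sum_i\|w_{n_{i+1}}-w_{n_i}\|^r)^{1/r}$ over increasing sequences in $I$. These are seminorms, and
\[
V_2\le V_1,\qquad V_2(w;I)^2\le2\,V_1(w;I)\sup_{n\in I}\|w_n\| .
\]
As in the linear theory \cite{JOR,AR}, we treat short and long increments separately. Put $s_{-1}=0$, and for $k\ge0$ put $s_k=2^k$, $a_k=E(s_{k-1},s_k)$ and $I_k=[s_k,s_{k+1}]$. Then $\sum a_k^2\le d^2$.

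\emph{Short increments.} On $I_k$ write
\begin{equation}\label{dec}
x=y^{s_k}+\sum_{l=0}^kh^{k,l},\qquad h^{k,l}=y^{s_{k-l-1}}-y^{s_{k-l}} .
\end{equation}
Let $M_{k,l}=E(s_{k-l-1},s_{k+2})$. Then $M_{k,l}^2=\sum_{i=k-l}^{k+2}a_i^2$, so $\sum_{k\ge l}M_{k,l}^2\le(l+3)d^2$.

By \eqref{E3}, $V_1(y^s;I_k)\le6E(s,s_{k+2})$ for $s\le s_k$. Together with \eqref{E2}, this gives
\[
V_1(h^{k,l};I_k)\le12M_{k,l},\qquad\sup_{I_k}\|h^{k,l}\|\le2^{-l}a_{k-l}\le2^{-l}M_{k,l}.
\]
Hence $V_2(h^{k,l};I_k)\le5\cdot2^{-l/2}M_{k,l}$. So $S_k=V_2(x;I_k)$ satisfies
\[
S_k\le6E(s_k,s_{k+2})+5\sum_{l=0}^k2^{-l/2}M_{k,l}.
\]
By Minkowski's inequality,
\begin{equation}\label{short}
\Big(\sum_kS_k^2\Big)^{1/2}\le\Big(6\sqrt2+5\sum_{l\ge0}2^{-l/2}\sqrt{l+3}\Big)d\le49d .
\end{equation}
Here the series is less than $8$ by Cauchy--Schwarz, since $\sum2^{-l/2}<3.42$ and $\sum2^{-l/2}(l+3)<18.5$.

\emph{Long increments.} Evaluating \eqref{dec} at $s_k$ gives $\|x_{s_k}-z_{s_k}\|\le\sum_{l\le k}2^{-l}a_{k-l}$. So $(x_{s_k}-z_{s_k})_k$ has $\ell^2$-norm at most $2d$, and hence $2$-variation at most $4d$. By \eqref{path}, $(z_{s_k})_k$ has $2$-variation at most $d$. Thus the sequence defined by $\bar x_n=x_{s_k}$ for $s_k\le n<s_{k+1}$ has $2$-variation at most $5d$.

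\emph{Conclusion.} Put $\rho=x-\bar x$, so that $\|\rho_n\|\le S_k$ on $[s_k,s_{k+1})$. Consider any increasing sequence of indices. The squared increments of $\rho$ within the block $[s_k,s_{k+1})$ sum to at most $S_k^2$. An increment from block $k$ to a later block $k'$ has square at most $2S_k^2+2S_{k'}^2$, and each block occurs in at most two such increments. Hence $V_2(\rho;[1,\infty))^2\le5\sum S_k^2$. By \eqref{short},
\[
V_2(x;[1,\infty))\le(5+49\sqrt5)d\le115d .
\]

\subsection*{Optimality}

We use a standard linear example; compare \cite{AR}. Put $A_n(\theta)=\frac1n\sum_{j<n}e^{ij\theta}$. For fixed $n$ it tends to $1$ as $\theta\to0$, and for fixed $\theta\in(0,\pi]$ it tends to $0$ as $n\to\infty$. Starting from $n_0=1$, choose alternately $\theta_j$ and $n_j>n_{j-1}$ with $|A_{n_{j-1}}(\theta_j)|\ge3/4$ and $|A_{n_j}(\theta_j)|\le1/4$.

On $\mathbb C^k$ take $T=\operatorname{diag}(e^{i\theta_1},\dots,e^{i\theta_k})$, $u=k^{-1/2}(1,\dots,1)$ and $p=0$. The $j$th coordinate of $x_n$ is $k^{-1/2}A_n(\theta_j)$. So $\|u-p\|=1$, and $(x_n)$ has $k$ fluctuations of size at least $1/(2\sqrt k)$. \qed

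\end{document}
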